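\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Syz}{\operatorname{Syz}}
\newcommand{\ab}{\operatorname{ab}}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fp}{\mathfrak p}

\begin{document}

\title{PBW-Deformations without Finite Complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cassidy and Shelton showed that the PBW property for deformations of a finitely presented graded algebra $A$ can be checked in finitely many degrees, provided that the complexity of $A$ is finite. We remove this hypothesis. A bound on the degrees always exists, and it depends only on the Hilbert series of $A$ and the largest degree of a relation. We also sharpen the complexity bound, and obtain an explicit bound for reduced commutative algebras. The general result cannot be made effective: neither of its two parameters can be omitted, no computable bound exists, and the PBW property is undecidable for quadratic algebras.
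\end{abstract}

\maketitle

\section{Introduction}

Many filtered algebras arise by adding terms of lower degree to the relations of a graded algebra $A$. Such an algebra has the PBW property if its associated graded algebra is still $A$. This imposes a condition in every degree, and we ask when finitely many degrees are enough.

A single Jacobi condition suffices for Koszul algebras, by Polishchuk and Positselski \cite{PP} and Braverman and Gaitsgory \cite{BG}, and for $N$-Koszul algebras, by \cite{BeG} and \cite{FV}. Cassidy and Shelton \cite{CS} treated general $A$, with a degree bound given by a homological invariant called the complexity. Ardizzoni, Saracco and \c Stefan \cite{ASS} extended their theorem, with the same bound, to more general base rings. These results give no finite test when the complexity is infinite, which already happens for a quadratic algebra with three relations \cite[Example 5.2]{CS}.

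We follow the conventions of \cite{CS}. Let $K$ be a field and let $T=K\la x_1,\ldots,x_n\ra$, with its usual grading and filtration $F^kT$. A {\it graded $K$-algebra} is a quotient $A=T/I$, where $I$ is minimally generated by finitely many homogeneous elements $r_1,\ldots,r_m$ of degree at least 2. A {\it deformation} of $A$ is an algebra
$$U=T/\la r_1+l_1,\ldots,r_m+l_m\ra,\qquad \deg l_i<\deg r_i,$$
and it is {\it PBW} if the natural surjection $A\to gr\,U$ is an isomorphism. Homogenizing the relations of $U$ with a central variable $z$ gives the associated {\it central extension} $D$, a graded quotient of $T[z]$ with $D/zD=A$. We call $D$ {\it regular} if $z$ is not a zero divisor, and {\it $k$-regular} if multiplication by $z$ is injective on $D_{\le k}$. By \cite[Theorem 1.3]{CS}, $U$ is PBW if and only if $D$ is regular.

\begin{defn}
The {\it Jacobi degree} $\delta(A)$ is the least $k\ge0$ such that every $k$-regular central extension of $A$ is regular. If there is no such $k$, then $\delta(A)=\infty$.
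\end{defn}

The {\it complexity} is $c(A)=\sup\{k\mid \Tor_3^A(K,K)_k\neq0\}-1$, with $c(A)=0$ if $\Tor_3^A(K,K)=0$. The main theorem of \cite{CS} is the inequality $\delta(A)\le c(A)$. Our main theorem needs no hypothesis on $A$.

\begin{thm}\label{main}
For every power series $H$ and integer $d$ there is an integer $N=N(H,d)$ with the following property. Let $K$ be any field, and let $A$ be a graded $K$-algebra with Hilbert series $H$ and relations of degree at most $d$. Then a central extension of $A$ is regular if and only if it is $N$-regular. In particular, $\delta(A)$ is finite for every graded $K$-algebra $A$.
\end{thm}

We next identify the equations to be checked. In section 3 we attach to $A$ a graded bimodule $\Omega$ of syzygies, whose minimal generators correspond to $\Tor_3^A(K,K)$. To each syzygy $s$ we attach an element $J_U(s)\in A$, given by an explicit polynomial formula in the coefficients of the $l_i$.

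\begin{defn}
The {\it bimodule complexity} $\hat c(A)$ is the least $k\ge0$ such that no nonzero bimodule map $\Omega\to A$, homogeneous of negative degree, vanishes on $\Omega_{\le k+1}$. If there is no such $k$, then $\hat c(A)=\infty$.
\end{defn}

\begin{thm}\label{jacobi}
Let $A$ be a graded $K$-algebra.

(1) $\delta(A)\le\hat c(A)\le c(A)$.

(2) Any set of homogeneous syzygies whose classes span $\Tor_3^A(K,K)$ has a finite subset $\Sigma$ such that, for every deformation $U$, the PBW property is equivalent to the equations $J_U(s)=0$, $s\in\Sigma$.
\end{thm}

Both inequalities can be strict. The new invariant gives a small bound for the coordinate ring of a cone, whose PBW-deformations include its filtered quantizations. By comparison, the degrees of the syzygies of an arbitrary polynomial ideal can be doubly exponential in the number of variables \cite{BM}.

\begin{thm}\label{reduced}
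Let $A=K[x_1,\ldots,x_n]/\fa$ be geometrically reduced, where $\fa\ne0$ is generated by forms of degrees between $2$ and $d$. If every minimal prime of $\fa$ has height at most $e$, then
$$\delta(A)\le\hat c(A)\le(e+1)(d-1).$$
\end{thm}

Our proof of Theorem \ref{main} does not produce a value for $N$. One would like a formula for it, preferably involving only the numbers and degrees of the generators and relations. The last two theorems show that this is impossible. First, both arguments of $N$ are needed.

\begin{thm}\label{both}
(1) Over any field, $\delta$ is unbounded on the graded algebras with Hilbert series $1/((1-t)(1-2t))$.

(2) Over any infinite field, $\delta$ is unbounded on the quadratic algebras with five generators and four relations.
\end{thm}

Second, no bound can be computed.

\begin{thm}\label{turing}
Let $K$ be any field. From a Turing machine one can compute presentations, with coefficients $0,\pm1$, of quadratic algebras $A$, $A'$ and deformations $U$, $U'$ of them, with the following properties.

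(1) Each of $U$, $U'$ is PBW if and only if the machine does not halt on the blank tape.

(2) The complexity of $A$ is finite. If the machine halts after $\ell$ steps, then $\delta(A)=c(A)=\ell+3$ and $\delta(A')\ge\ell+3$.

(3) The algebra $A'$ has global dimension $3$ and Hilbert series
$$H_s=\Big(1-(s^2+s+4)t+(s^3+s^2+s+3)t^2-\frac{t^3}{1-t}\Big)^{-1},$$
where $s$ depends only on the numbers of states and symbols of the machine.

Consequently the PBW property is undecidable. No computable function of the presentation bounds $\delta$, even on quadratic algebras of finite complexity, and no computable function of $s$ can serve as $N(H_s,2)$.
\end{thm}

Several of the ideas have earlier sources. The proof of Theorem \ref{main} rests on the semicontinuity of Hilbert series, which Anick \cite{A3} combined with the Hilbert basis theorem to study chains of such series; see also \cite{Pi}. A noneffective cutoff of the same kind appears, in a different subject, in \cite{Sh}. The map $J_U$ is the usual formula of homological perturbation theory, and Lemma \ref{leading} is a form of the obstruction argument of \cite{BG}. Barmeier and Wang \cite{BW} obtain related equations from a reduction system. Undecidability results for graded algebras go back to Anick \cite{A1}. The device of running a Turing machine by repeated multiplication by one letter is used by Ivanov-Pogodaev and Malev \cite{IM} to show that the zero divisor problem is undecidable.

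Theorem \ref{main} is proved in section 2. Section 3 develops the Jacobi conditions and proves Theorem \ref{jacobi}, and section 4 applies them to commutative algebras. Section 5 contains the constructions for Theorems \ref{both} and \ref{turing}. In section 6 we give two examples, one of which determines $\delta$ for the algebra of infinite complexity in \cite{CS}.

\section{Proof of Theorem \ref{main}}

Let $U$ be a deformation of $A$ and put $h_k=\dim A_k$. Let $P_k\subset F^kT$ be the span of the elements $u(r_i+l_i)v$, where $u,v$ are words with $\deg u+\deg r_i+\deg v\le k$. Setting $z=1$ identifies $T[z]_k$ with $F^kT$, and so identifies $D_k$ with $F^kT/P_k$.

\begin{lemma}\label{count}
For all $k$ we have $\dim D_k\le h_0+\cdots+h_k$. Equality holds for $k+1$ if and only if $D$ is $k$-regular, and it then holds in all lower degrees.
\end{lemma}

\begin{proof}
Since $D/zD=A$, we have $\dim D_k=h_k+\dim zD_{k-1}\le h_k+\dim D_{k-1}$. Equality holds exactly when $z$ is injective on $D_{k-1}$. Now use induction.
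\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We may assume that $H=\sum h_kt^k$ is the Hilbert series of some graded algebra. It determines the number of generators, $n=h_1$. For each $i$ with $2\le i\le d$, take $n^i$ generic noncommutative polynomials of degree $i$ in $x_1,\ldots,x_n$, and say that they have {\it weight} $i$. All their coefficients, including those in degree $i$, are independent indeterminates. Let $C$ be the polynomial ring over $\mathbb Z$ in these finitely many indeterminates.

Let $W_k$ be the matrix over $C$ whose columns are indexed by the words of length at most $k$, and whose rows are the coefficient vectors of the products $ufv$. Here $f$ is one of the generic polynomials, and $u,v$ are words whose lengths, added to the weight of $f$, total at most $k$. Put
$$q_k=(1+n+\cdots+n^k)-(h_0+\cdots+h_k),$$
and let $\mathfrak b_k\subset C$ be generated by the minors of $W_k$ of size $q_k+1$. Since $C$ is noetherian, there is an $N$ with
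\begin{equation}\label{stable}
\mathfrak b_k\subset\mathfrak b_0+\cdots+\mathfrak b_{N+1}\quad\text{for all }k.
\end{equation}
Only $H$ and $d$ have been used in choosing $N$.

Let $A$ be as in the theorem, and let $U$ be a deformation of $A$. A minimal set of relations has at most $n^i$ members of degree $i$. So there is a ring map $\varphi:C\to K$ which takes some of the generic polynomials to the elements $r_j+l_j$, with weight $\deg r_j$, and takes the others to zero. The rows of $\varphi(W_k)$ span $P_k$. Therefore
$$\varphi(\mathfrak b_k)=0\iff \dim P_k\le q_k\iff \dim D_k\ge h_0+\cdots+h_k.$$
If $D$ is $N$-regular, then Lemma \ref{count} gives $\varphi(\mathfrak b_k)=0$ for $k\le N+1$. By \eqref{stable} this holds for all $k$. The inequality in Lemma \ref{count} is then an equality in every degree, so $D$ is regular. The converse is trivial.
\end{proof}

\section{Jacobi Conditions}

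Write $V=T_1$ and let $\pi:T\to A$ be the quotient map. Let $M=\bigoplus_i Te_iT$ be the free graded $T$-bimodule with $\deg e_i=\deg r_i$, and define a bimodule map $\mu:M\to T$ by $\mu(e_i)=r_i$. The elements of $Z=\ker\mu$ are the {\it syzygies}. The elements
$$\mu(\xi)\eta-\xi\mu(\eta),\qquad \xi,\eta\in M,$$
span a graded sub-bimodule $Z^\circ$ of $Z$, and we put $\Omega=Z/Z^\circ$. The following fact is standard, but we need the identification made in its proof.

\begin{lemma}\label{tor}
As graded vector spaces, $Z/(Z^\circ+VZ+ZV)\cong\Tor_3^A(K,K)$.
\end{lemma}

\begin{proof}
The minimal resolution of the right module $K$ begins
$$\textstyle\bigoplus_i e_iA\xrightarrow{\ \partial\ }V\otimes A\to A\to K\to0,$$
so $\Tor_3^A(K,K)=\ker\partial/(\ker\partial)V$. Let $\epsilon:M\to\bigoplus e_iA$ be the natural surjection, with kernel $VM+MI$. Then $\partial\epsilon(\xi)$ is the class of $\mu(\xi)$ in $VT/VI=V\otimes A$. Since $VI=\mu(VM)$, it follows that $\epsilon(Z)=\ker\partial$.

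Clearly $Z^\circ+VZ\subset\ker\epsilon$. Conversely, let $s\in Z\cap\ker\epsilon$. As $MI\subset IM+Z^\circ\subset VM+Z^\circ$, we can write $s\equiv\sum x_i\xi_i$ modulo $Z^\circ$. Then $\sum x_i\mu(\xi_i)=0$ in the free algebra, so every $\xi_i$ lies in $Z$. Thus $\epsilon$ induces an isomorphism of right modules $Z/(Z^\circ+VZ)\cong\ker\partial$, and the lemma follows.
\end{proof}

By the graded Nakayama lemma, homogeneous syzygies whose classes span $\Tor_3^A(K,K)$ generate the bimodule $\Omega$.

A deformation $U$ amounts to a bimodule map $\lambda:M\to T$ that lowers degrees, namely $\lambda(e_i)=l_i$. In these terms $P_k=(\mu+\lambda)(M_{\le k})$. The pair $(M,\mu)$ is unique up to isomorphism, so $\delta(A)$ and $\hat c(A)$ do not depend on the choice of minimal relations.

Fix, independently of $U$, a degree preserving linear map $\sigma:T\to M$ with $\mu\sigma(f)=f$ for all $f\in I$. Since $\lambda\sigma$ lowers degrees, $1+\lambda\sigma$ is invertible on each $F^kT$. Put
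$$\rho=\pi(1+\lambda\sigma)^{-1}:T\to A.$$
If $f\in F^kT$ has component $f_k$ in degree $k$, then $\rho(f)\equiv\pi(f_k)$ modulo $A_{<k}$. We define the {\it Jacobi map} $J=J_U:Z\to A$ by
\begin{equation}\label{Jdef}
J(s)=\rho\lambda(s)=\pi\big(\lambda-\lambda\sigma\lambda+\lambda\sigma\lambda\sigma\lambda-\cdots\big)(s).
\end{equation}
For each $s$ the sum is finite, and the coordinates of $J(s)$ in a basis of $A$ are polynomials in the coefficients of the $l_i$.

\begin{lemma}\label{Jreg}
The extension $D$ is $k$-regular if and only if $J(Z_{\le k+1})=0$. In that case the leading form of every nonzero element of $P_{k+1}$ lies in $I$.
\end{lemma}

\begin{proof}
The map $p=1-\sigma\mu$ is a graded projection of $M$ onto $Z$. For $\xi\in M$ we have $(\mu+\lambda)\xi=\lambda p(\xi)+(1+\lambda\sigma)\mu(\xi)$, and hence
\begin{equation}\label{key}
\rho(\mu+\lambda)=Jp.
\end{equation}
The map $\rho:F^kT\to A_{\le k}$ is surjective. Its kernel is $(1+\lambda\sigma)I_{\le k}=(\mu+\lambda)\sigma(I_{\le k})$, which lies in $P_k$. So \eqref{key} gives
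$$D_k\cong F^kT/P_k\cong A_{\le k}/J(Z_{\le k}),$$
and the first assertion follows from Lemma \ref{count}. If $J(Z_{\le k+1})=0$ then $\rho(P_{k+1})=0$, which gives the second.
\end{proof}

Write $J=J_1+J_2+\cdots$, where $J_j$ is homogeneous of degree $-j$. The map $J$ need not respect the bimodule structure, but its first nonzero component does.

\begin{lemma}\label{leading}
Let $k\le\infty$, suppose that $J(Z_{\le k})\ne0$, and let $j$ be least with $J_j(Z_{\le k})\neq0$. Then $J_j$ vanishes on $Z^\circ_{\le k}$, and
$$J_j(usv)=\pi(u)J_j(s)\pi(v)$$
for all homogeneous $u,v\in T$ and $s\in Z$ whose degrees sum to at most $k$.
\end{lemma}

\begin{proof}
Let $s\in Z_i$ with $i\le k$. Call $\xi\in M_{\le i}$ a {\it lift} of $s$ if its component of degree $i$ is $s$ and $f=(\mu+\lambda)\xi$ lies in $F^{i-j}T$. For any lift,
\begin{equation}\label{lift}
J_j(s)=\pi(f_{i-j}).
\end{equation}
Indeed, $p(\xi)$ is the sum of $s$ and syzygies of lower degree. By the choice of $j$, the latter contribute nothing to $Jp(\xi)$ in degree $i-j$. Now compare components of degree $i-j$ in \eqref{key}.

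Lifts exist. We have $J(s)\in A_{\le i-j}$, so we may write $(1+\lambda\sigma)^{-1}\lambda(s)=g+g'$ with $g\in F^{i-j}T$ and $g'\in I_{<i}$. Then $\xi=s-\sigma(g')$ satisfies $(\mu+\lambda)\xi=(1+\lambda\sigma)g\in F^{i-j}T$.

If $\xi$ lifts $s$, then $u\xi v$ lifts $usv$, and \eqref{lift} gives the product formula. Finally, let $s=\mu(\xi)\eta-\xi\mu(\eta)$ with $\xi,\eta$ homogeneous. The element
$$\big((\mu+\lambda)\xi\big)\eta-\xi\big((\mu+\lambda)\eta\big)$$
is killed by $\mu+\lambda$ and lifts $s$. Hence $J_j(s)=0$.
\end{proof}

\begin{prop}\label{test}
Let $\Sigma$ be a set of homogeneous syzygies that generates $\Omega$. Then $D$ is $k$-regular if and only if $J(s)=0$ for all $s\in\Sigma$ of degree at most $k+1$.
\end{prop}

\begin{proof}
Necessity follows from Lemma \ref{Jreg}. Suppose that the equations hold but $J(Z_{\le k+1})\neq0$, and take $j$ as in Lemma \ref{leading}. The space $Z_{\le k+1}$ is spanned by $Z^\circ_{\le k+1}$ and products $usv$, with $s\in\Sigma$, of degree at most $k+1$. So $J_j$ vanishes on it, a contradiction.
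\end{proof}

\begin{proof}[Proof of Theorem \ref{jacobi}]
(1) By Lemma \ref{tor}, $\Omega$ is generated in degrees at most $c(A)+1$, so $\hat c(A)\le c(A)$. Suppose that $D$ is $k$-regular but not regular. Then $J\ne0$. By Lemma \ref{leading}, the first nonzero component of $J$ induces a bimodule map $\Omega\to A$ of negative degree. By Lemma \ref{Jreg} this map vanishes on $\Omega_{\le k+1}$, so $k<\hat c(A)$. Thus $\delta(A)\le\hat c(A)$.

(2) By Proposition \ref{test}, $U$ is PBW if and only if $J_U(s)=0$ for all $s$ in the given set. By \eqref{Jdef}, these are polynomial equations in the finitely many coefficients of the $l_i$. The ideal they generate is generated by finitely many of them.
\end{proof}

\begin{rmk}
This also describes the optimal bound. Let $\mathfrak j_k$ be the ideal generated by the coordinates of the $J_U(s)$ with $s\in Z_{\le k+1}$. Then $\delta(A)$ is the least $k$ for which $\mathfrak j_k$ has the same $K$-rational zeros as $\bigcup_i\mathfrak j_i$.
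\end{rmk}

\begin{rmk}
Lemmas \ref{count} and \ref{Jreg} use only that $T$ is an $\mathbb N$-graded $K$-algebra with finite dimensional components. For any such $T$ and any finite set of homogeneous relations, finitely many equations $J_U(s)=0$ therefore characterize regularity. This covers the setting of \cite{ASS} when the base ring and the bimodules of generators and relations are finite dimensional over a field, as for quivers and skew group algebras of finite groups.
\end{rmk}

\section{Proof of Theorem \ref{reduced}}

A nonzero map $\Omega\to A$ stays nonzero under field extension, so we may assume that $K$ is algebraically closed. Let $S=K[x_1,\ldots,x_n]$, and let $f_1,\ldots,f_r$ be minimal homogeneous generators of $\fa$. The relations of $A$ are the commutators of the variables together with lifts of the $f_j$ to $T$. Let $M'\subset M$ be the summand belonging to the commutators, and let $e_1,\ldots,e_r$ be the remaining basis elements. Write $\Syz\subset\bigoplus Se_j$ for the module of commutative syzygies of the $f_j$.

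\begin{lemma}\label{comm}
A bimodule map $\theta:\Omega\to A$ that vanishes on $\Omega_{\le d+1}$ factors through a degree preserving surjection $Z\to\Syz$. The induced map $\bar\theta:\Syz\to A$ is $S$-linear and kills the Koszul syzygies.
\end{lemma}

\begin{proof}
Let $\ab:M\to\bigoplus Se_j$ kill $M'$ and send $ue_jv$ to $\bar u\bar ve_j$. Then $\ab(Z)=\Syz$, and $\ab(Z^\circ)$ contains the Koszul syzygies. Let $W\subset Z$ be the sub-bimodule generated by $Z^\circ$ and $Z_{\le d+1}$. It suffices to show that $Z\cap\ker(\ab)\subset W$.

The bimodule $\ker(\ab)$ is generated by $M'$, the elements $x_ie_j-e_jx_i$, and the elements $[x_i,x_k]e_j$. Those of the second kind have degree at most $d+1$ and are sent by $\mu$ into $\mu(M')$, so they lie in $M'+Z_{\le d+1}$. Those of the third kind lie in $M'+Z^\circ$. Hence
$$Z\cap\ker(\ab)\subset(Z\cap M')+W.$$
But $Z\cap M'$ is the bimodule of syzygies of the algebra $S$, and $\Tor_3^S(K,K)$ lies in degree $3\le d+1$. By Lemma \ref{tor}, $Z\cap M'\subset W$.
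\end{proof}

The next lemma uses the classical relation between B\'ezoutians, traces and Jacobians; compare \cite{SS}.

\begin{lemma}\label{bezout}
Let $\fp$ be a minimal prime of $\fa$, of height $a$. After renumbering the $f_j$, there is a form $g\notin\fp$ of degree at most $a(d-1)$ with $g\fa\subset(f_1,\ldots,f_a)$.
\end{lemma}

\begin{proof}
Choose a smooth point of $V(\fa)$ on $V(\fp)$. Since $\fa$ is radical, we may assume that $df_1,\ldots,df_a$ are independent there. After a general linear change of coordinates, $B=S/\fp$ is finite over $S'=K[x_{a+1},\ldots,x_n]$, and
$$\Delta=\det(\partial f_i/\partial x_k)_{i,k\le a}\notin\fp.$$
Let $L\supset F$ be the fraction fields of $B\supset S'$, and let $y=(y_1,\ldots,y_a)$ be the image of $(x_1,\ldots,x_a)$ in $B$. Then $L=F(y)$, and $L/F$ is separable because $\Delta(y)\ne0$.

In $B[x_1,\ldots,x_a]=B\otimes_{S'}S$ every $f_i$ vanishes at $y$. So $f_i=\sum_{k\le a}g_{ik}(x_k-y_k)$ with homogeneous $g_{ik}$. The determinant $G=\det(g_{ik})_{i,k\le a}$ is a form of degree at most $a(d-1)$, and $G(y)=\Delta(y)$. By Cramer's rule,
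\begin{equation}\label{cramer}
(x_k-y_k)G\in(f_1,\ldots,f_a)\qquad(k\le a).
\end{equation}
Hence $Gf_j\in(f_1,\ldots,f_a)$ for all $j$. As $S'$ is integrally closed, the trace of $L/F$ maps $B$ to $S'$, and it preserves degrees. Applying it to the coefficients of $G$ gives a form $g\in S$ with $g\fa\subset(f_1,\ldots,f_a)$.

We have $g=\sum_\tau G^\tau$, summed over the $F$-embeddings $\tau$ of $L$ in $\bar L$. If $\tau$ is not the inclusion, then $\tau(y_k)\ne y_k$ for some $k$. Applying $\tau$ to \eqref{cramer} and evaluating at $y$ gives $G^\tau(y)=0$. Thus $g(y)=\Delta(y)\ne0$, that is, $g\notin\fp$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{reduced}]
Let $\theta:\Omega\to A$ vanish in degrees at most $(e+1)(d-1)+1=e(d-1)+d$. This number is at least $d+1$, so Lemma \ref{comm} applies. Let $\fp$ be a minimal prime of $\fa$, and take $a$ and $g$ as in Lemma \ref{bezout}. For each $j>a$ there is a homogeneous syzygy $ge_j-\sum_{i\le a}b_{ij}e_i$ of degree at most $e(d-1)+d$, and $\bar\theta$ kills it.

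In $S_\fp$ the element $g$ is a unit. So $f_1,\ldots,f_a$ generate $\fa S_\fp=\fp S_\fp$, and they form a regular sequence there. It follows that $\Syz_\fp$ is generated by the syzygies just found and by Koszul syzygies. Thus $\bar\theta_\fp=0$. The reduced ring $A$ embeds in $\prod_\fp A_\fp$, so $\theta=0$. This bounds $\hat c(A)$, and Theorem \ref{jacobi} completes the proof.
\end{proof}

\section{Proofs of Theorems \ref{both} and \ref{turing}}

Most of our algebras come from the following construction, which turns a question about annihilators into a PBW problem. Here $B\la a\ra$ denotes the free product $B*K[a]$.

\begin{lemma}\label{onerel}
Let $B$ be a graded $K$-algebra of global dimension at most $2$. Let $0\ne\beta\in B_1$, let $\gamma\in B$ be homogeneous of degree $0$ or $1$, and put
$$A=B\la a\ra/\la a\beta\ra,\qquad U=B\la a\ra/\la a\beta-\gamma\ra,\qquad E=\{u\in B\mid\beta u=0\}.$$

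(1) The third syzygy of the right $A$-module $K$ is $E\otimes_BA$, with degrees raised by $2$. So $\Tor_3^A(K,K)$ is $E/EB_+$, with degrees raised by $2$.

(2) The central extension $D$ is $k$-regular if and only if $\gamma E_{\le k-1}=0$.
\end{lemma}

\begin{proof}
As a left $B$-module, $A$ is the tensor product of $B$ with the tensor algebra on the vector space $aB/a\beta B$. So $A$ is free over $B$. Let $e_0\in M$ correspond to the relation $a\beta$, and use the subscript $B$ for objects attached to $B$. The map $\partial$ of Lemma \ref{tor} is the direct sum of $\partial_B\otimes_BA$, which is injective, and the map $e_0u\mapsto a\otimes\beta u$. This proves (1).

For homogeneous $u\in T_B$ representing an element of $E$, choose a homogeneous $\xi_u\in M_B$ with $\mu(\xi_u)=\beta u$. The syzygies $s_u=e_0u-a\xi_u$ have degree $\deg u+2$. They generate $\Omega$, by (1) and the proof of Lemma \ref{tor}. Since $I\cap T_B=I_B$, we may choose $\sigma$ with $\sigma(T_B)\subset M_B$. Now $\lambda$ vanishes on $M_B$, so \eqref{Jdef} gives $J(s_u)=-\gamma u\in B\subset A$. Proposition \ref{test} yields (2).
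\end{proof}

Each algebra $B$ below has quadratic relations with distinct leading words, and no letter both begins one leading word and ends another or the same one. In this situation the {\it normal} words, those containing no leading word, form a basis of $B$ \cite{Be}, and $B$ has global dimension at most $2$ \cite{A2}.

\begin{proof}[Proof of Theorem \ref{both}]
(1) For $k\ge2$ let
$$A=K\la a,x,y\ra/\la\, yx,\ ax^k,\ ax^jy\ \ (0\le j\le k-2)\,\ra.$$
A nonzero word consists of some $x^iy^j$ followed by a sequence of blocks. Each block is $ax^i$ with $i<k$, or $ax^{k-1}y^j$ with $j\ge1$. There is one block of each positive length, so the Hilbert series is
$$(1-t)^{-2}\Big(1-\frac{t}{1-t}\Big)^{-1}=\frac1{(1-t)(1-2t)}.$$
Replace the relation $ax^{k-2}y$ by $ax^{k-2}y-1$. By minimality, no syzygy of degree at most $k$ involves this relation, so $D$ is $(k-1)$-regular by Lemma \ref{Jreg}. However $x=ax^{k-2}yx=0$ in $U$. Hence $\delta(A)\ge k$.

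(2) Given $k$, choose $\alpha\in K^\times$ whose order exceeds $k$, and let
$$B=K\la v_1,v_2,x,w\ra/\la v_1x-xv_1,\ \ v_2x-\alpha xv_2,\ \ v_1w-\alpha^kv_2w\ra.$$
The leading words are $v_1x$, $v_2x$ and $v_1w$. Put $\beta=v_1-v_2$ and $\gamma=1$. Write a normal word as $x^iu$, where $u$ does not begin with $x$. Then $\beta x^iu$ has normal form
$$(\alpha^k-\alpha^i)x^iv_2u\ \text{ if $u$ begins with $w$},\qquad x^iv_1u-\alpha^ix^iv_2u\ \text{ otherwise}.$$
Different pairs $(i,u)$ involve different normal words. So the nonzero elements of $E$ of least degree are the multiples of $x^kw$. By Lemma \ref{onerel}, $D$ is $(k+1)$-regular but not regular. Thus $\delta(A)\ge k+2$, and $A$ has five generators and four relations.
\end{proof}

We turn to Turing machines. Our machines have cells $1,2,\ldots$, start at cell 1 of a blank tape in a nonhalting state, and never move off the tape. Let $X$ consist of the tape symbols, the pairs (nonhalting state, tape symbol), and two further letters $\square$ and $\omega$. Put $s=|X|$, and let $b$ be a letter outside $X$, marking the left end of the tape.

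The next content of a cell depends only on that cell and its two neighbors. We record this by a function
$$f:(X\cup\{b\})\times X\times X\to X\setminus\{\square\},$$
which reads $\square$ as a blank and takes the value $\omega$ for a cell holding the head in a halting state. As the one exception, $f(b,\square,\square)$ is the pair (initial state, blank). On triples that do not describe part of a running computation, $f$ is arbitrary. Define words $c_k$ of length $k$ in $X$, starting from the empty word $c_0$, by
$$c_{k+1}(i)=f\big(c_k(i-1),c_k(i),c_k(i+1)\big)\qquad(1\le i\le k+1),$$
where $c_k(0)=b$ and $c_k(i)=\square$ for $i>k$. Until the machine halts, $c_{k+1}$ is its configuration after $k$ steps. Let $\tau$ be the least $k$ such that $\omega$ occurs in $c_k$. Then $\tau=\ell+1$ if the machine halts after $\ell$ steps, and $\tau=\infty$ if it does not halt.

Let $Q$ be a set of further letters $[y,y']$, one for each pair $y,y'\in X$, and put $q=[\square,\square]$. Consider the relations
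\begin{equation}\label{core}
x\,[y,y']=[x,y]\,f(x,y,y'),\qquad b\,[y,y']=b\,f(b,y,y')\qquad(x,y,y'\in X).
\end{equation}
In the word $bc_kq$ they carry the last letter leftwards through $c_k$, and it leaves behind the letters $c_{k+1}(k+1),\ldots,c_{k+1}(1)$ in turn. So \eqref{core} implies $bc_kq=bc_{k+1}$, and therefore $bq^k=bc_k$.

We shall add letters $v$, $v'$ and $w$. Order words by length and then lexicographically from the right, with the letters of $Q\cup\{w\}$ larger than all others. The left side of each relation, in \eqref{core} and below, is then its leading word. It begins with a letter of $X\cup\{b,v,v'\}$ and ends with a letter of $Q\cup\{w\}$, so our remark on normal words applies.

\begin{proof}[Proof of Theorem \ref{turing}]
Let $B$ be generated by $X$, $Q$, $b$, $v$ and $v'$. Its relations are
$$vq=qv,\qquad v'q=bv,$$
together with \eqref{core}, modified by replacing the right side with $0$ whenever the value of $f$ is $\omega$. In $B$ we have $bq^k=bc_k$ for $k<\tau$ and $bq^k=0$ for $k\ge\tau$. Define $A$ and $U$ by Lemma \ref{onerel}, with $\beta=v'$ and $\gamma=1$.

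Write a normal word as $q^iu$, where $u$ does not begin with $q$. Then
$$v'q^iu=\begin{cases}v'u& i=0,\\ b\,c_{i-1}\,v\,u&1\le i\le\tau,\\ 0&i>\tau.\end{cases}$$
The nonzero words on the right are normal and pairwise distinct. If $\tau=\infty$, then $E=0$, so $c(A)=0$ and $U$ is PBW. Otherwise $E=q^{\tau+1}B$. In this case Lemma \ref{onerel} shows that $c(A)=\tau+2$, and that $D$ is $(\tau+1)$-regular but not regular. With Theorem \ref{jacobi} we get $\delta(A)=c(A)=\tau+2=\ell+3$.

Next let $B'$ be generated by $X$, $Q$, $b$, $v$ and $w$. Its relations are \eqref{core}, unmodified, and
$$vq=qv,\qquad vw=0,\qquad bw=0,\qquad xw=wx\quad(x\in X,\ x\neq\omega).$$
Define $A'$ and $U'$ by Lemma \ref{onerel}, with $\beta=v$ and $\gamma=b$. For a normal word $q^iu$ as before, $vq^iu=q^ivu$. This is zero if $u$ begins with $w$, and the remaining words $q^ivu$ are normal and distinct. Hence, whatever the machine does,
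$$E=\bigoplus_{i\ge0}q^iwB',$$
and this is a free right $B'$-module. The algebra $A'$ has $n=s^2+s+4$ generators and $m=s^3+s^2+s+3$ relations, and its minimal resolution is
$$0\to A'(-3)\oplus A'(-4)\oplus\cdots\to A'(-2)^m\to A'(-1)^n\to A'\to K\to0.$$
This proves (3).

Now $\gamma q^iw=bc_iw$. If $\omega$ does not occur in $c_i$, then $w$ moves left until it meets $b$, and the product is zero. If $\omega$ does occur, then $w$ stops just after the last $\omega$, and the result is a normal word. By Lemma \ref{onerel}, the central extension associated to $U'$ is regular if $\tau=\infty$. Otherwise it is $(\tau+1)$-regular but not regular, so $\delta(A')\ge\tau+2=\ell+3$. This completes (1) and (2).

A computable bound of either kind in the statement would bound the running time of every halting machine in terms of its description. That would solve the halting problem.
\end{proof}

\section{Examples}

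Our first example shows that $\delta$ can be very small when the complexity is infinite.

\begin{ex}
Let $A=K\la w,x,y,v\ra/\la yv,\ vw,\ vx-xv\ra$. By \cite[Example 5.2]{CS}, $A$ has global dimension 3, and $\Tor_3^A(K,K)$ has dimension one in each degree $k\ge3$. So $c(A)=\infty$. We claim that $\delta(A)=3$.

Write the relations of $U$ as $yv-\alpha$, $vw-\gamma$ and $vx-xv-\beta$, with $\alpha,\beta,\gamma\in F^1T$, and suppose that $D$ is $3$-regular. We use the last assertion of Lemma \ref{Jreg} three times. First, $\alpha w-y\gamma\in P_3$, so its quadratic part lies in $I_2$. This forces
$$\alpha=\kappa y+\kappa'v+\alpha_0,\qquad \gamma=\kappa w+\kappa''v+\gamma_0$$
for some scalars $\kappa,\kappa',\kappa'',\alpha_0,\gamma_0$. Subtracting $\kappa'(vw-\gamma)-\kappa''(yv-\alpha)$ leaves an element of $P_3$ of degree at most one, which must vanish. This gives $\alpha_0=-\kappa\kappa'$ and $\gamma_0=-\kappa\kappa''$. The first two relations are therefore $(y-\kappa')(v-\kappa)$ and $(v-\kappa)(w-\kappa'')$. After translating the generators we may assume that $\alpha=\gamma=0$.

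Now $y\beta w\in P_4$. Write $\beta=\nu v+\beta'$, where $\nu\in K$ and $\beta'$ does not involve $v$. Then $y\beta'w\in P_4$. Every word occurring in an element of $I$ contains $v$, so $\beta'=0$.

For every $\nu$, the algebra with relations $yv=vw=0$ and $vx=(x+\nu)v$ is presented by the reduction system
$$vx\to xv+\nu v,\qquad vw\to0,\qquad yx^kv\to0\quad(k\ge0).$$
The only ambiguities are $yx^kvx$ and $yx^kvw$, and they resolve to zero. By the diamond lemma \cite{Be}, the normal words form a basis, which is the same as for $\nu=0$. So $U$ is PBW, and $\delta(A)\le3$.

Finally take $\alpha=\gamma=0$ and $\beta=1$. The space $Z_{\le3}$ is spanned by the syzygy $(yv)w=y(vw)$, on which $\lambda$ vanishes. So $D$ is $2$-regular, although $yw=0$ in $U$. Hence $\delta(A)=3$.

Lemma \ref{leading} gives a nonzero map $\Omega\to A$ only when some deformation fails, and such maps may exist for other reasons. They do here. Since $A$ has global dimension 3, the right $A$-module $\Omega/V\Omega=\ker\partial$ is free, with generators in arbitrarily high degrees. Moreover $y$ spans, together with its multiples, no trivial submodule of $A$, so we do not read $\hat c(A)$ off from this one-sided statement, and use the bimodule resolution instead. Because $T$ is a free algebra, multiplication gives $I\otimes_TI\cong I^2$, and so $Z\cap(IM+MI)=Z^\circ$. Hence $\Omega$ is the kernel of $\bigoplus Ae_iA\to I/I^2$, which is the third syzygy in the minimal bimodule resolution of $A$. That resolution has length 3, so $\Omega$ is a free $A$-bimodule with a generator in every degree $k\ge3$. Sending one generator to $1$ and the others to $0$ shows that $\hat c(A)=\infty$.
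\end{ex}

The second example shows that $c(A)-\hat c(A)$ can be arbitrarily large.

\begin{ex}
For $k\ge2$ put $u=u_1\cdots u_k$ and $v=v_1\cdots v_k$, and let
$$A=K[t,w,u_1,\ldots,u_k,v_1,\ldots,v_k]/(tw,\,tu,\,tv).$$
This ring is reduced, and $d=k+1$. The module $\Syz$ of section 4 is minimally generated by
$$s_1=ue_1-we_2,\qquad s_2=ve_1-we_3,\qquad s_3=ve_2-ue_3,$$
of degrees $k+2$, $k+2$ and $2k+1$. The Koszul syzygies are the $ts_i$, up to sign. So Lemma \ref{tor} and the proof of Lemma \ref{comm} give $c(A)=2k$.

Suppose that $\theta:\Omega\to A$ vanishes on $\Omega_{\le k+2}$. Since $ws_3=us_2-vs_1$ and $ts_3$ is a Koszul syzygy, $\bar\theta(s_3)$ is annihilated by both $w$ and $t$. No minimal prime of $A$ contains both, so $\theta=0$. Thus $\delta(A)\le\hat c(A)\le k+1$.
\end{ex}

\end{document}
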